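\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{definition}{Definition}
\newcommand{\II}{\mathbb{I}}
\newcommand{\JJ}{\mathbb{J}}
\newcommand{\lnp}{\ell_{\rm NP}}
\newcommand{\tg}{\widetilde{g}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\begin{center}
{\Large\bf Reconstructing the metric in invariant\\[2pt] Renormalization-Group improvement}\\[1em]
Claude. Autonomous unpublished manuscript
\end{center}

\section*{Abstract}
{\bf
Invariant Renormalization-Group (RG) improvement prescribes the Weyl invariants of a quantum-corrected spacetime, but not its metric. We reconstruct the metric for every vacuum spacetime. The rescaling $\tg=(G_0/G)\,g$ is a solution, and we prove that no other covariant pointwise prescription is. For Kerr spacetime, it is also the only solution that retains the asymptotics and the twisting, shear-free principal congruence. No metric that separates in the Kerr coordinates $r$ and $\theta$ has the improved invariants. The improved Schwarzschild black hole is geodesically complete and has a mass-independent curvature bound. The improved Kerr black hole is causally complete, and a second RG step makes it geodesically complete with all curvature invariants bounded.
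}

\tableofcontents

\section{Introduction}

RG improvement models quantum corrections to a classical spacetime by letting the Newton coupling run with a local scale. Since the work of Bonanno and Reuter~\cite{BR}, it has supplied many black-hole models inspired by asymptotic safety, see~\cite{EHreview,Ereview} for reviews.

Held~\cite{Held} showed that the outcome depends on the coordinates if the running coupling is inserted into the metric. He proposed to insert it into the curvature invariants instead. The metric must then be recovered by solving differential equations. In~\cite{Held} this is done only for Schwarzschild spacetime, with the ansatz $g_{tt}g_{rr}=-1$, and the solution has a Ricci singularity. The existence of a metric in general, the Kerr case, the survival of a Carter-like constant, and geodesic completeness are left open.

The available rotating models are built at the level of the metric, with a coupling $G(r)$~\cite{Torres,Chen} or $G(r,\theta)$~\cite{EH}. Recent work on field equations~\cite{BCR} and on self-consistent scales~\cite{Carone,DHS} for improved black holes concerns spherical symmetry. We know of no earlier metric with the improved invariants of Kerr spacetime. This leads to the question treated here:
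\begin{quote}
\emph{Is there a metric with the RG-improved Weyl invariants, what singles it out, and is it free of singularities?}
\end{quote}

The answer is a Weyl rescaling, and such rescalings have a long history. Narlikar and Kembhavi~\cite{NK} used them to remove singularities in conformal gravity. Bambi, Modesto and Rachwa\l~\cite{BMR} applied them to Schwarzschild and Kerr spacetime, with conformal factors chosen by hand, and examined equatorial geodesics of the latter; see also~\cite{ZMB}. Rescalings by a running coupling occur in the improvement of the action~\cite{RW}. Rescalings by the squared Weyl tensor go back to Einstein~\cite{Einstein} and appear, for instance, in~\cite{Peng}. That a rescaling solves the reconstruction problem follows from a textbook identity. The substance of this work lies in the two uniqueness theorems, in the obstruction to separability, and in sharp completeness criteria that cover all geodesics.

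Sec.~\ref{sec:synopsis} states the problem and summarizes the results. Sec.~\ref{sec:general} treats general vacuum spacetimes, Sec.~\ref{sec:kerr} treats Kerr spacetime, and Sec.~\ref{sec:global} concerns regularity. Sec.~\ref{sec:discussion} discusses the scope of the results. The longer calculations are given in three appendices.

\section{Review \& synopsis}
\label{sec:synopsis}

Spacetimes are four-dimensional, smooth, oriented and time-oriented, with signature $(-+++)$. The Weyl tensor $C$ and its dual $\overline C$ define two complex invariants,
\begin{equation}
\II=(C+i\overline C)_{ab}{}^{cd}\,C_{cd}{}^{ab},\qquad
\JJ=(C+i\overline C)_{ab}{}^{cd}\,C_{cd}{}^{ef}\,C_{ef}{}^{ab}.
\end{equation}
In an orthonormal frame, $C$ is equivalent to a trace-free complex symmetric $3\times3$ matrix $Q$, on which the Lorentz group acts as $SO(3,\mathbb C)$. The invariants $\II$ and $\JJ$ are fixed multiples of $\tr Q^2$ and $\tr Q^3$~\cite{Stephani}. In a null tetrad with $\Psi_0=\Psi_1=0$, they reduce to $\II=48\Psi_2^2$ and $\JJ=-96\Psi_2^3$. Kerr spacetime has
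\begin{equation}
\label{eq:kerr}
\Psi_2=-\frac{r_g}{z^3},\qquad r_g=G_0M,\qquad z=r-iy,\qquad y=a\cos\theta .
\end{equation}
We write $\Sigma=s^2=r^2+y^2$ and $\Delta=r^2-2r_gr+a^2$. The ring singularity lies at $s=0$.

\paragraph{The physical input.}
A running coupling $G(k)$ and a scalar $k$ built from the classical curvature define a positive function $\Gamma=G(k)/G_0$ on spacetime. We work where $\Gamma$ is smooth. The \emph{standard input} is that of~\cite{Held},
\begin{equation}
\label{eq:input}
G(k)=\frac{G_0}{1+\lnp^2k^2},\qquad k^4=|\II| .
\end{equation}
For Kerr spacetime it gives $1/\Gamma=1+L^3/s^3$, where $L^3=\sqrt{48}\,r_g\lnp^2$.

\paragraph{The reconstruction problem.}
Replacing $G_0$ by $G$ in Eq.~\eqref{eq:kerr} multiplies $\Psi_2$ by $\Gamma$. As in~\cite{Held}, we give up Ricci flatness and prescribe the Weyl invariants.

\begin{definition}
A Lorentzian metric $\tg$ on the manifold of a vacuum metric $g$ is an \emph{improved metric} if, at every point,
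\begin{equation}
\label{eq:def}
\II[\tg]=\Gamma^2\,\II[g],\qquad \JJ[\tg]=\Gamma^3\,\JJ[g].
\end{equation}
\end{definition}

For Schwarzschild and Kerr spacetime these are exactly the equations posed in~\cite{Held}. We use the form~\eqref{eq:def} because a literal replacement of $G_0$ is still sensitive to coordinate changes that contain $G_0$. In terms of $x=r/r_g^{1/3}$, for example, the Schwarzschild invariant is $\II=48/x^6$, and there is nothing to replace. Eq.~\eqref{eq:def} makes no reference to coordinates.

Four real equations cannot determine a metric on their own. For $a=0$ and the standard input, even the pull-back of the Schwarzschild metric under $r\mapsto(r^3+L^3)^{1/3}$ solves them. Any uniqueness statement therefore needs a principle that ties $\tg$ to $g$. We give two independent ones, and they select the same metric.

\paragraph{Result: Locality fixes the improved metric.}
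The metric $\tg=g/\Gamma$ is an improved metric for every vacuum spacetime. No other covariant prescription that builds $\tg$ pointwise from $g$ and its curvature achieves this (Theorem~\ref{thm:local}).

\paragraph{Result: Rotation fixes the improved metric.}
For Kerr spacetime with $a\neq0$, the locality assumption can be dropped. It suffices to retain the asymptotics and the ingoing principal congruence with its shear and twist (Theorem~\ref{thm:rigid}). The static solution of~\cite{Held} has no spinning counterpart of this kind.

\paragraph{Result: The separable ansatz has no solution.}
Ref.~\cite{Held} proposes to search for the improved Kerr metric among metrics that separate in $r$ and $\theta$. This fails, even locally, for every analytic running coupling with an asymptotically safe fixed point (Theorem~\ref{thm:sep}).

\paragraph{Result: The singularities can be removed.}
For $a=0$, the improved spacetime is geodesically complete and all its curvature invariants are bounded (Theorem~\ref{thm:schw}). For $0<|a|<r_g$, it is timelike and null complete. One further RG step gives full completeness and bounded invariants (Theorem~\ref{thm:global} and Sec.~\ref{sec:iterate}).

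\section{General vacuum spacetimes}
\label{sec:general}

\subsection{Existence}

Under $g\to\Omega^2g$, the tensor $C^a{}_{bcd}$ is unchanged. Hence $\II\to\Omega^{-4}\II$ and $\JJ\to\Omega^{-6}\JJ$, and
\begin{equation}
\label{eq:sol}
\tg=\frac{G_0}{G(k)}\;g
\end{equation}
solves Eq.~\eqref{eq:def}. This holds globally and needs neither symmetry nor a small deformation parameter. The Petrov type and the light cones are preserved. For the standard input,
\begin{equation}
|\II[\tg]|^{-1/2}=|\II[g]|^{-1/2}+\lnp^2 ,
\end{equation}
so that $|\II[\tg]|<\lnp^{-4}$ whatever the classical spacetime.

\subsection{Uniqueness among pointwise prescriptions}

Let $\mathcal W$ be an open, Lorentz-invariant set of algebraic Weyl tensors on Minkowski space $(\mathbb R^{1,3},\eta)$, for instance $\{\II\neq0\}$. A \emph{pointwise prescription} is a smooth map $F$ from $\mathcal W$ to Lorentzian bilinear forms which is equivariant under proper orthochronous Lorentz transformations. It assigns to a vacuum metric $g$ the metric $F[g]$ whose components in any oriented orthonormal frame are $F(C)$. An example is $f_1g_{ab}+f_2\,C_{acde}C^{cfeg}C_{bf}{}^{d}{}_{g}+\dots$, symmetrized in $a,b$, with scalar coefficients $f_i$.

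\begin{theorem}
\label{thm:local}
Let $F$ be a pointwise prescription. Suppose that, for all local vacuum metrics $g$ with Weyl tensor in $\mathcal W$, the values of $\II$ and $\JJ$ of $F[g]$ at a point depend only on the Weyl tensor of $g$ at that point. Then $F(C)=f(C)\,\eta$ for a positive function $f$. In particular, if $\Gamma$ is a smooth function of $C$, then Eq.~\eqref{eq:sol} is the only pointwise prescription that yields improved metrics.
\end{theorem}

The hypothesis concerns only the eigenvalues of the new Weyl tensor. This distinguishes the theorem from results in which the full tensor $C^a{}_{bcd}$ is given and determines the conformal class, cf.~\cite{HS}. The theorem also shows that the scaling~\eqref{eq:def} is the only deformation of $(\II,\JJ)$ that a pointwise prescription can realize.

The proof isolates the highest derivatives, as in the classification of symmetries of the vacuum equations~\cite{AT}. It uses one cited fact. The vacuum equations are involutive in any signature~\cite{Gasqui,Kruglikov}. By the Cartan--K\"ahler theorem~\cite{Goldschmidt}, this implies:
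\begin{itemize}
\item[(E)] If the Ricci tensor of a metric is $O(|x|^{n-1})$ at $x=0$, with $n\geq2$, then some analytic vacuum metric near $x=0$ has the same Taylor polynomial of degree $n$.
\end{itemize}

\begin{proof}
Weyl tensors of Petrov type I are dense. By continuity, it suffices to consider $C_0\in\mathcal W$ with $Q=\diag(\lambda_1,\lambda_2,\lambda_3)$ and distinct $\lambda_i$. The rotations by $\pi$ about the three spatial axes generate a group $V$ of order four that fixes $C_0$. It therefore fixes $F(C_0)$, which forces
\begin{equation}
F(C_0)=\diag(-f_0,f_1,f_2,f_3).
\end{equation}
We must show that the four numbers $f_a$ coincide.

\emph{Step 1: varying the fourth derivatives.}
By (E), there is a vacuum metric $g=\eta+O(|x|^2)$ with Weyl tensor $C_0$ at the origin. For a covector $\xi$ and a symmetric tensor $t$, put
\begin{equation}
[\xi,t]_{abcd}=\xi_b\xi_ct_{ad}+\xi_a\xi_dt_{bc}-\xi_a\xi_ct_{bd}-\xi_b\xi_dt_{ac}.
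\end{equation}
Let $\xi$ be null and let $t$ be trace-free and transverse to $\xi$. Then $h=\tfrac16\,t\,(\xi\cdot x)^4$ solves the linearized vacuum equations. Its linearized curvature is $N\,(\xi\cdot x)^2$, where $N=[\xi,t]$ is a Weyl tensor of type N. Let $\mathcal P$ be the real span of all such polynomials $h$.

For $h\in\mathcal P$, the Ricci tensor of $g+h$ is $O(|x|^3)$. By (E), some vacuum metric $g_h$ agrees with $g+h$ to fourth order. For a single wave,
\begin{equation}
F[g_h]=F[g]+S\,(\xi\cdot x)^2+O(|x|^3),\qquad S=dF_{C_0}(N),
\end{equation}
and the contributions of several waves add. At the origin, the new metric and its first derivatives are therefore unchanged, while its Riemann tensor changes by $[\xi,S]$. The Weyl matrix of $F[g_h]$ at the origin thus has the form $\widetilde Q_0+\mathcal L(h)$. Here $\mathcal L$ is a linear map on $\mathcal P$ that depends only on $F$ and $C_0$.

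\emph{Step 2: $\mathcal L$ vanishes.}
All $g_h$ have Weyl tensor $C_0$ at the origin. By hypothesis, the traces of the powers of $\widetilde Q_0+c\,\mathcal L(h)$ are independent of $c\in\mathbb R$. Their leading coefficients in $c$ vanish, so $\mathcal L(h)$ is nilpotent.

Hence $\mathcal L(\mathcal P)$ is a real vector space of nilpotent symmetric matrices, and it is invariant under $V$. Since $F(C_0)$ is diagonal, $V$ acts by conjugation with $\diag(1,-1,-1)$ and its permutations. Averaging with the four characters of $V$ splits a matrix into its diagonal part and its three off-diagonal pairs of entries. Each piece lies in $\mathcal L(\mathcal P)$ and is therefore nilpotent. Each piece is also diagonalizable, so it vanishes.

It follows that $[\xi,S]$ has no Weyl part with respect to $F(C_0)$. For a diagonal metric, the Ricci terms do not contribute to components with four distinct indices. The component $0132$ gives
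\begin{equation}
\label{eq:0132}
\xi_1\xi_3S_{02}+\xi_0\xi_2S_{13}-\xi_0\xi_3S_{12}-\xi_1\xi_2S_{03}=0 .
\end{equation}

\emph{Step 3: the off-diagonal part of $S$.}
For $\xi=(1,\nu)$ with a unit vector $\nu$, the matrix of $N$ is $\delta Q=c\,vv^{T}$. Here $v\in\mathbb C^3$ is null and orthogonal to $\nu$, and the polarization $t$ can be chosen to give any $c\in\mathbb C$.

The diagonal part of $\delta Q$ preserves $V$ and so keeps $F$ diagonal. The off-diagonal part equals $[\omega,Q]$, where $\omega_{ij}=c\,v_iv_j/(\lambda_j-\lambda_i)$ is an infinitesimal Lorentz transformation. The real part of $\omega_{ij}$ is a rotation in the $ij$-plane. Its imaginary part is a boost along the remaining axis $k$. Equivariance of $F$ gives
\begin{equation}
S_{ij}=\pm(f_i-f_j)\re\omega_{ij},\qquad S_{0k}=\pm(f_0-f_k)\im\omega_{ij},
\end{equation}
for distinct $i,j,k$. The signs will not matter.

Take $\nu=(0,0,1)$ and $v=(1,\pm i,0)$. Eq.~\eqref{eq:0132} gives $S_{12}=0$. Since $\omega_{12}$ is an arbitrary complex number, $f_1=f_2$. Permuting the axes cyclically gives $f_1=f_2=f_3$, and so $S_{ij}=0$ for $i\neq j$ and every $\xi$.

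Now take $\nu=(1,1,0)/\sqrt2$ and $v=(1,-1,\pm i\sqrt2)$. Eq.~\eqref{eq:0132} gives $S_{03}=0$. Again $\omega_{12}$ is arbitrary, so $f_0=f_3$.

Thus $F=f\eta$, and the signature requires $f>0$. For type I, $\II$ and $\JJ$ do not both vanish, so Eq.~\eqref{eq:def} gives $f=1/\Gamma$. Continuity extends this to all of $\mathcal W$.
\end{proof}

\section{Kerr spacetime}
\label{sec:kerr}

For the standard input, Eq.~\eqref{eq:sol} gives the invariant-RG-improved Kerr metric in closed form,
\begin{equation}
\label{eq:impkerr}
\tg=\left(1+\frac{\sqrt{48}\;G_0M\,\lnp^2}{(r^2+a^2\cos^2\theta)^{3/2}}\right)g_{\rm Kerr}.
\end{equation}
Theorem~\ref{thm:local} selects it by requiring one rule for all vacuum spacetimes. We now select it using Kerr spacetime alone.

\subsection{Rigidity}

In ingoing Kerr coordinates $(u,r,\theta,\varphi)$, the vector $l=\partial_r$ is tangent to a principal null congruence. Complete it to the null tetrad $(l,n,m,\bar m)$ obtained from Kinnersley's~\cite{Kinnersley} by the isometry $(t,\phi)\to(-t,-\phi)$. The congruence is geodesic and shear-free, with complex divergence $\rho=-1/z$. Its twist $\im\rho=-y/\Sigma$ vanishes only on the equator.

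\begin{theorem}
\label{thm:rigid}
Let $a\neq0$ and let $\Gamma$ be any smooth positive function. Let $\tg$ be an improved metric for Kerr spacetime on a region $r>r_0\geq0$ of the ingoing chart. Suppose that
\begin{itemize}
\item[(H1)] $l$ is a geodesic, shear-free, repeated principal null direction of $\tg$;
\item[(H2)] $l$ has the same twist for $\tg$ as for $g$;
\item[(H3)] along each ray, the tetrad components of $\tg-g$ are $o(1/r)$.
\end{itemize}
Then $\tg=g/\Gamma$.
\end{theorem}

No symmetry of $\tg$ is assumed. Conversely, $g/\Gamma$ satisfies the three hypotheses whenever $\Gamma=1+o(1/r)$.

\begin{proof}
\emph{Step 1: the form of the metric.}
This step is the usual reduction of optical geometry~\cite{RT}. Write $l_\flat=g(l,\cdot)$ and $\widetilde l_\flat=\tg(l,\cdot)$. Since $l$ is null and geodesic for $\tg$, we have $\partial_r\widetilde l_\flat\propto\widetilde l_\flat$. The components of $\widetilde l_\flat$ thus have $r$-independent ratios. The components of $l_\flat$ are independent of $r$. Coordinate vectors have tetrad components $O(r)$, so (H3) gives $\widetilde l_\flat\to l_\flat$ along each ray. Hence $\widetilde l_\flat=f\,l_\flat$ with $f>0$, and $l^\perp$ is the same for both metrics.

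For both metrics, vanishing shear means that the conformal structure on $l^\perp/l$ is independent of $r$. By (H3) the two structures agree at infinity, and hence everywhere. So $\tg=\Omega^2g$ on $l^\perp$ for some $\Omega>0$.

The twist is proportional to $dl_\flat$ evaluated on an orthonormal pair in $l^\perp$. It therefore changes by the factor $f/\Omega^2$. By (H2), $f=\Omega^2$ off the equator, and by continuity everywhere. The metric $\hat g=\Omega^{-2}\tg$ consequently has a null tetrad
\begin{equation}
\label{eq:tetrad}
\hat l=l,\qquad \hat m=m+w\,l,\qquad \hat n=n+h\,l ,
\end{equation}
with $w$ complex and $h$ real. By (H3), $w$ and $h$ are $o(1/r)$.

\emph{Step 2: $w=0$.}
App.~\ref{app:NP} shows that
\begin{equation}
\label{eq:psi1}
\hat\Psi_1=-\frac{z}{4\bar z}\;\partial_r^2\!\left(\frac{\bar z\,w}{z}\right).
\end{equation}
By (H1) and conformal invariance, $\hat\Psi_1=0$. So $\bar zw/z$ is linear in $r$ on each ray. It decays, and therefore vanishes.

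\emph{Step 3: $h=0$.}
Put $W=2\Sigma h$ and denote $\partial_r$ by a prime. For $w=0$, App.~\ref{app:NP} gives
\begin{equation}
\label{eq:psi2}
z^3\hat\Psi_2=-r_g-\frac{z^3W''-6z^2W'+12zW}{12\,\Sigma}.
\end{equation}
Since $\hat\Psi_0=\hat\Psi_1=0$, Eq.~\eqref{eq:def} is equivalent to $\Omega^{-2}\hat\Psi_2=-\Gamma r_g/z^3$. In particular, the expression~\eqref{eq:psi2} must be real:
\begin{equation}
\label{eq:phase}
y\left[(3r^2-y^2)\,W''-12\,r\,W'+12\,W\right]=0 .
\end{equation}
On a ray with $y\neq0$, differentiating the bracket gives $(3r^2-y^2)W'''=6rW''$. Thus $W''=c\,(3r^2-y^2)$. The constant $c$ is the same on both sides of $r=|y|/\sqrt3$, because $W'''$ is continuous. As $W=o(r)$, we find $c=0$. Eq.~\eqref{eq:phase} then gives $W\propto r$, and so $W=0$. By continuity, $W=0$ on the equator too.

Hence $\hat g=g$, and Eq.~\eqref{eq:def} yields $\Omega^2=1/\Gamma$.
\end{proof}

Every Kerr--Schild deformation of $g$ along $l$ has the form~\eqref{eq:tetrad} with $w=0$, and satisfies (H1) and (H2). This includes all metrics obtained by replacing $G_0\to G(r,\theta)$ in ingoing coordinates, such as those of~\cite{Torres,Chen,EH}. By Theorem~\ref{thm:rigid}, none of them with $G(r,\theta)\to G_0$ at infinity is an improved metric for a non-trivial $\Gamma$.

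For $a=0$, Eq.~\eqref{eq:phase} is empty and $W$ remains free. The static solution of~\cite{Held} uses this freedom, with $\Omega=1$ and $W\neq0$. The freedom disappears for arbitrarily small spin. Within the class (H1)--(H3), the only static limit of spinning solutions is Eq.~\eqref{eq:impkerr} at $a=0$.

\subsection{Absence of a separable solution}

Ref.~\cite{Held} suggests solving Eq.~\eqref{eq:def} within the Benenti--Francaviglia family~\cite{BF},
\begin{equation}
\label{eq:BF}
\tg^{ab}\partial_a\partial_b=\frac{\big[A^{ij}(r)+B^{ij}(\theta)\big]\partial_i\partial_j+A(r)\,\partial_r^2+B(\theta)\,\partial_\theta^2}{S_1(r)+S_2(\theta)} ,
\end{equation}
where $i,j$ label the Killing coordinates. These metrics have a Carter-like constant and contain ten arbitrary smooth functions.

\begin{theorem}
\label{thm:sep}
Let $a\neq0$ and $k^4=|\II|$, and let $G(k)$ be positive and real-analytic for $k>0$. Assume at least one of the following:
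\begin{itemize}
\item[(UV)] $k^2G(k)$ has a finite non-zero limit as $k\to\infty$;
\item[(IR)] $G(k)/G_0=1-c\,k^2+o(k^2)$ as $k\to0$, with $c\neq0$.
\end{itemize}
Then there is no open set on which a metric of the form~\eqref{eq:BF} is an improved metric for Kerr spacetime.
\end{theorem}

The standard input satisfies both conditions. The proof avoids computing the curvature of~\eqref{eq:BF}. Call a function on a rectangle in the $(r,y)$-plane \emph{split} if it is a quotient of two finite sums of products $\alpha(r)\beta(y)$ of smooth functions, with nowhere vanishing denominator.

\begin{lemma}
\label{lem:split}
Let $\phi$ be real-analytic on $(0,\infty)$. Suppose that $\phi(\Sigma)/\Sigma^{\nu}$ has a finite non-zero limit as $\Sigma\to0$ or as $\Sigma\to\infty$, for some real $\nu\notin\mathbb Z$. Then $\phi(r^2+y^2)$ is not split on any rectangle.
\end{lemma}

\begin{proof}
Suppose it is split, with at most $N$ products in the numerator and in the denominator. For $n$ values $r_i$ and $n$ values $y_j$ from the rectangle, the matrix $X_{ij}=\phi(r_i^2+y_j^2)$ has the form
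\begin{equation}
\label{eq:lowrank}
X_{ij}=\frac{P_{ij}}{R_{ij}},\qquad P_{ij}=\sum_{\mu=1}^Na_{i\mu}b_{j\mu},\qquad R_{ij}=\sum_{\mu=1}^Nc_{i\mu}d_{j\mu}.
\end{equation}
Regard the $4Nn$ quantities $a_{i\mu},b_{j\mu},c_{i\mu},d_{j\mu}$ as indeterminates. For each set $T$ of $\lfloor n^2/2\rfloor$ matrix positions, form the polynomial
\[
\prod_{(i,j)\in T}P_{ij}\prod_{(i,j)\notin T}R_{ij}.
\]
It has degree at most $n$ in each indeterminate. These polynomials therefore lie in a space of dimension $(n+1)^{4Nn}$. There are at least $2^{n^2}/(n^2+1)$ sets $T$, so for large $n$ the polynomials are linearly dependent.

Divide a linear relation by $\prod R_{ij}$. The result is a non-zero homogeneous polynomial $\Pi(X)$, of degree at most one in each entry, which vanishes on all matrices~\eqref{eq:lowrank}.

Thus $\Pi\big(\phi(u_i+v_j)\big)=0$ on an open set of values $u_i=r_i^2$, $v_j=y_j^2$. By analyticity, this holds for all $u_i,v_j>0$. Rescale all $u_i$ and $v_j$ by a common factor, and send it to zero or to infinity. Homogeneity of $\Pi$ gives
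\begin{equation}
\Pi\big((u_i+v_j)^\nu\big)=0 .
\end{equation}
Continue this identity to complex $u_i,v_j$. The $n^2$ hyperplanes $u_i+v_j=0$ are distinct. A loop around one of them multiplies the corresponding entry by $e^{2\pi i\nu}\neq1$ and leaves the other entries unchanged. So $\Pi$ vanishes on a grid on which each entry independently takes two distinct values. Being of degree at most one in each entry, $\Pi$ is zero. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sep}]
Split functions are closed under sums, products, derivatives, and division by nowhere vanishing split functions. Off the axis, the inverse metric~\eqref{eq:BF} has split components. Hence so do the metric and its Weyl tensor. The invariants $\re\II[\tg]$ and $\re\JJ[\tg]$ contain no volume form, so they are split too. On a smaller rectangle where the denominators do not vanish, Eq.~\eqref{eq:def} gives
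\begin{equation}
\Gamma=\frac{\re\JJ[\tg]}{\re\II[\tg]}\cdot\frac{\re z^{-6}}{2r_g\re z^{-9}} .
\end{equation}
Thus $\Gamma$ and $\Gamma-1$ are split. However, $k^2=\sqrt{48}\,r_g\Sigma^{-3/2}$. Under (UV), Lemma~\ref{lem:split} applies to $\Gamma$ with $\nu=3/2$. Under (IR), it applies to $\Gamma-1$ with $\nu=-3/2$.
\end{proof}

The proof covers every stationary, axisymmetric metric with split components, whether circular or not. The obstruction is the non-integer power in the scale identification. If instead $1/\Gamma=1+\text{const}/\Sigma$, then $g/\Gamma$ does have the form~\eqref{eq:BF}. For any $\Gamma$, the Carter constant of \emph{null} geodesics survives in $g/\Gamma$, by conformal invariance.

\section{Regularity and geodesic completeness}
\label{sec:global}

In this section, ``curvature invariant'' means any scalar polynomial in the Riemann tensor and its covariant derivatives.

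\subsection{Spherical symmetry}

In a metric with $g_{tt}g_{rr}=-1$, the radius is an affine parameter on radial null geodesics. In the solution of~\cite{Held}, these geodesics therefore reach the Ricci singularity at $r=0$ at finite affine parameter, and that spacetime is incomplete. The solution selected above behaves differently.

\begin{theorem}
\label{thm:schw}
The metric $\tg=(1+L^3/r^3)\,g$ on the Kruskal manifold is globally hyperbolic and geodesically complete. Each curvature invariant of mass dimension $d$ is bounded by $c\,\min(r_g,\lnp)^{-d}$, where $c$ depends only on the invariant.
\end{theorem}

Global hyperbolicity is conformally invariant. Completeness is proved in App.~\ref{app:geo} and the bound in App.~\ref{app:curv}. For $r_g\geq\lnp$, the bound is independent of the mass. For example, the identity $\widetilde R=-6\,\Omega^{-3}\Box\Omega$ for $\tg=\Omega^2g$ gives, with $x=L^3/(r^3+L^3)$,
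\begin{equation}
\widetilde R=\frac{27r_g}{L^3}\,x^2(2-x)-\frac{9}{2L^2}\,x^{5/3}(1-x)^{1/3}(4-3x)
\;\xrightarrow{\;r\to0\;}\;\frac{9\sqrt3}{4\,\lnp^2}.
\end{equation}
There is no inner horizon. The singularity is replaced by an anisotropic region that expands for infinite proper time.

\subsection{Axial symmetry}

Introduce polar coordinates about the ring, $r=s\cos\psi$ and $y=s\sin\psi$. We say that $\Omega^2$ has \emph{order $q$} if $s^q\Omega^2$ extends to $s=0$ as a smooth positive function of $(s,\psi)$.

\begin{theorem}
\label{thm:global}
Consider the maximal analytic extension of Kerr spacetime with $0<|a|<r_g$. Let $\Omega(r,y)\geq1$ be smooth for $s>0$ and even in $y$. Let it extend smoothly to $r=\pm\infty$ as a function of $(1/r,y)$. Suppose that $\Omega^2$ has order $q>2$. Then $\Omega^2g$
\begin{itemize}
\item[(a)] is timelike complete;
\item[(b)] is null complete if and only if $q\geq5/2$;
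\item[(c)] is spacelike complete if and only if $q\geq4$;
\item[(d)] has all its curvature invariants bounded if and only if $q\geq4$.
\end{itemize}
\end{theorem}

Parts (a)--(c) are proved in App.~\ref{app:geo}, without using a Carter constant. Part (d) is proved in App.~\ref{app:curv}.

The metric~\eqref{eq:impkerr} has $q=3$. It is therefore causally complete, and its Weyl invariants are bounded. A Ricci singularity remains,
\begin{equation}
\label{eq:ringR}
\widetilde R=-\frac{27\,a^2}{2L^3\,s}+O(1),
\end{equation}
but only spacelike geodesics reach it at finite affine parameter.

For the standard input, no choice of improved metric can fill in the ring with regular points. Indeed, the prescribed invariant $\Gamma^2\II$ tends to $\lnp^{-4}e^{6i\psi}$ as $s\to0$, and this limit depends on the direction.

\subsection{A second RG step}
\label{sec:iterate}

The scale $k^4=|\II|$ does not see the Ricci curvature~\eqref{eq:ringR}. Following Platania's iterative scheme~\cite{Platania}, Ref.~\cite{Held} suggests repeating the improvement with a scale that includes the newly generated invariants. One repetition turns out to be enough.

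To keep the leading large-distance correction, we perform two steps with $\lnp^2/2$ each:
\begin{align}
g_1&=\Omega_1^2\,g, & \Omega_1^2&=1+\tfrac12\lnp^2k^2,\\
g_2&=\big(1+\tfrac12\lnp^2k_1^2\big)\,g_1, & k_1^4&=|\II[g_1]|+R[g_1]^2 .
\end{align}
Since $\II[g_1]=\Omega_1^{-4}\II[g]$ and $R[g_1]=-6\,\Omega_1^{-3}\Box\Omega_1$, the result is
\begin{equation}
\label{eq:two}
g_2=\big(1+\lnp^2\bar k^2\big)\,g,\qquad
\bar k^2=\frac{k^2}{2}+\frac12\sqrt{k^4+36\left(\frac{\Box\Omega_1}{\Omega_1}\right)^2}.
\end{equation}
Here $\bar k$ is a scalar of the classical spacetime. Thus $g_2$ is the improved metric for the running coupling~\eqref{eq:input} at the scale $\bar k$, and Theorem~\ref{thm:rigid} applies to it.

On functions of $(r,y)$, the wave operator of Kerr spacetime is
\begin{equation}
\label{eq:box}
\Box=\Sigma^{-1}\left[\partial_r\,\Delta\,\partial_r+\partial_y\,(a^2-y^2)\,\partial_y\right].
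\end{equation}
The scale $\bar k$ is smooth for $s>0$, because $k>0$ there. At both ends, $\bar k^2/k^2$ is smooth in $(1/r,y)$ and equals $1+O(r^{-4})$.

Near the ring, $\Omega_1=s^{-3/2}(L^3/2+s^3)^{1/2}$. So $s^4\,\Box\Omega_1/\Omega_1$ is smooth in $(s,\psi)$, with value $9a^2/4$ at $s=0$. Moreover, $s^8k^4=48r_g^2s^2$. Hence $s^4(1+\lnp^2\bar k^2)$ is smooth in $(s,\psi)$, with value $27a^2\lnp^2/4$ at $s=0$. The conformal factor in Eq.~\eqref{eq:two} has order exactly $q=4$.

By Theorem~\ref{thm:global}, \emph{for every spin $0<|a|<r_g$ and every $\lnp>0$, the metric $g_2$ is geodesically complete and all its curvature invariants are bounded.}

\section{Discussion}
\label{sec:discussion}

Invariant RG improvement now yields a metric for every vacuum spacetime, and no differential equation needs to be solved. Two independent principles select the same metric, $\tg=(G_0/G)\,g$. The Ricci singularity found in~\cite{Held} is a consequence of the ansatz $g_{tt}g_{rr}=-1$, and it is absent in the static limit of the spinning solution.

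The physical picture differs from that of metric-level improvement. Light rays follow their classical paths. The horizons stay at their classical values of $r$, and the boundary of the shadow is exactly that of Kerr spacetime. The corrections act on massive particles and on proper lengths and times. For $a\neq0$, the Cauchy horizon and the closed timelike curves of the maximal extension persist.

The results have definite limits. Uniqueness holds under the hypotheses of Theorem~\ref{thm:local} or Theorem~\ref{thm:rigid}, and Sec.~\ref{sec:synopsis} shows that some such hypothesis is needed. Theorem~\ref{thm:sep} excludes separation in the classical coordinates $r$ and $\theta$. It does not exclude every conceivable Killing tensor. Extremal spin is not covered by Theorem~\ref{thm:global}. Finally, the running coupling and the scale remain inputs, and we have not derived these metrics from an effective action.

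\appendix

\section{Weyl scalars of the deformed tetrad}
\label{app:NP}

We use the Newman--Penrose formalism with the conventions of~\cite{NP}, including its overall sign of the metric. The derivatives along $l,n,m$ are $D,D',\delta$. The Kerr tetrad has
\[
\kappa=\sigma=\epsilon=0,\qquad \rho=-1/z,\qquad D=\partial_r,\qquad \Psi_1=0 .
\]
When $\kappa=\sigma=\epsilon=0$, the commutators are
\begin{align}
[D',D]&=(\gamma+\bar\gamma)D-(\bar\tau+\pi)\delta-(\tau+\bar\pi)\bar\delta,\\
[\delta,D]&=(\bar\alpha+\beta-\bar\pi)D-\bar\rho\,\delta,\\
[\delta,D']&=-\bar\nu D+(\tau-\bar\alpha-\beta)D'+(\mu-\gamma+\bar\gamma)\delta+\bar\lambda\,\bar\delta,\\
[\bar\delta,\delta]&=(\bar\mu-\mu)D+(\bar\rho-\rho)D'+(\alpha-\bar\beta)\delta-(\bar\alpha-\beta)\bar\delta .
\end{align}
The Ricci identities that we need are
\begin{align}
D\tau&=(\tau+\bar\pi)\rho+\Psi_1+\Phi_{01},\\
\delta\rho&=(\bar\alpha+\beta)\rho+(\rho-\bar\rho)\tau-\Psi_1+\Phi_{01},\\
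D\mu-\delta\pi&=\bar\rho\mu+\pi\bar\pi-(\bar\alpha-\beta)\pi+\Psi_2+2\Lambda,\\
D\gamma&=(\tau+\bar\pi)\alpha+(\bar\tau+\pi)\beta+\tau\pi+\Psi_2-\Lambda+\Phi_{11},\\
\delta\alpha-\bar\delta\beta&=\mu\rho+\alpha\bar\alpha+\beta\bar\beta-2\alpha\beta+(\rho-\bar\rho)\gamma-\Psi_2+\Lambda+\Phi_{11}.
\end{align}
Subtract the second from the first, and the fifth from the sum of the third and fourth. The Ricci tensor drops out:
\begin{align}
2\Psi_1&=(D-\bar\rho)\tau-\delta\rho+\rho\,(\bar\alpha+\beta-\bar\pi),\label{eq:A1}\\
3\Psi_2&=(D+\rho-\bar\rho)(\mu+\gamma)+Z.\label{eq:A2}
\end{align}
Here $Z$ contains only $\alpha,\beta,\pi,\tau$ and their derivatives along $m$ and $\bar m$.

\paragraph{The scalar $\hat\Psi_1$.}
Insert $\hat\delta=\delta+wD$ and $\hat D'=D'+hD$ into the commutators. The new commutators again have the above form, so $\hat\kappa=\hat\sigma=\hat\epsilon=0$, and $\hat\rho=\rho$. The combinations $\tau+\bar\pi$ and $\tau-\bar\alpha-\beta$ are unchanged. The combination $\bar\alpha+\beta-\bar\pi$ changes by
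\[
b=-(D-\bar\rho)w .
\]
The three combinations add up to $2\tau$, so $\hat\tau=\tau+b/2$. With $D\rho=\rho^2$, Eq.~\eqref{eq:A1} becomes
\begin{equation}
2\hat\Psi_1=\tfrac12(D-\bar\rho)b-\rho^2w+\rho\,b .
\end{equation}
Put $w=v/\bar z$. Then $b=-v'/\bar z$ and $(D-\bar\rho)b=-v''/\bar z$. Therefore
\begin{equation}
\hat\Psi_1=-\frac1{4\bar z}\left(v''-\frac{2v'}{z}+\frac{2v}{z^2}\right)=-\frac{z}{4\bar z}\left(\frac vz\right)'',
\end{equation}
which is Eq.~\eqref{eq:psi1}.

\paragraph{The scalar $\hat\Psi_2$.}
Now let $w=0$. Then $\alpha,\beta,\pi,\tau$ are unchanged, and so is $Z$. The commutators give the following changes:
\[
\gamma+\bar\gamma:\ -Dh,\qquad
\mu-\gamma+\bar\gamma:\ -h\bar\rho,\qquad
\bar\mu-\mu:\ -h(\bar\rho-\rho).
\]
It follows that $\hat\mu=\mu-h\rho$ and $\hat\gamma=\gamma-\tfrac12(D+\rho-\bar\rho)h$. By Eq.~\eqref{eq:A2},
\begin{equation}
\hat\Psi_2-\Psi_2=-\tfrac16(D+\rho-\bar\rho)(D+3\rho-\bar\rho)h
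=-\frac{z}{6\bar z}\,\partial_r\!\left[z^2\,\partial_r\!\left(\frac{\bar z\,h}{z^3}\right)\right].
\end{equation}
Inserting $h=W/(2z\bar z)$ gives Eq.~\eqref{eq:psi2}. As a check, $W=2r\,\delta r_g$ gives $\hat\Psi_2=-(r_g+\delta r_g)/z^3$, as it must for a change of mass.

\section{Geodesic completeness}
\label{app:geo}

Consider a geodesic of $\Omega^2g$ with affine parameter $\tau$. Let its tangent have squared norm $\varepsilon\in\{-1,0,1\}$. Put $U=\Omega^2\Sigma$, and denote by a dot the derivative with respect to $\lambda$, where $d\lambda=d\tau/U$. As in Carter's treatment of Kerr spacetime~\cite{Carter}, the motion is generated by
\begin{equation}
\mathcal H=\tfrac12(\mathcal R+K-\varepsilon U)=0,\qquad
\mathcal R=\Delta p_r^2-\frac{P^2}{\Delta},\qquad
K=p_\theta^2+\Big(aE\sin\theta-\frac{L_z}{\sin\theta}\Big)^2 .
\end{equation}
Here $P=(r^2+a^2)E-aL_z$, and $E=-p_t$ and $L_z=p_\phi$ are conserved. The function $K\geq0$ is smooth on the axis. It differs from the squared momentum on the unit sphere by a bounded term. It is not conserved in general, but Hamilton's equations give
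\begin{equation}
\label{eq:eom}
\dot r^2=P^2+\Delta(\varepsilon U-K),\qquad
\dot K=\varepsilon\,\dot y\,\partial_yU,\qquad
|\dot y|\leq|a|\sqrt K .
\end{equation}
Suppose that the geodesic is inextendible on a finite interval $0\leq\tau<\tau_*$. In each case where completeness is claimed, we show that it stays in a compact subset of the cotangent bundle. This contradicts inextendibility. Constants $c$ below may depend on the geodesic.

\paragraph{It does not escape to infinity.}
For large $|r|$, we have $\Delta>0$ and $U\geq r^2$. Hence $(dr/d\tau)^2\leq(P^2+\Delta U)/U^2\leq c$, and $r$ stays bounded.

\paragraph{It does not approach $s=0$.}
Let $a\neq0$. Near the ring, $\Delta\geq a^2/2$ and $U$ is comparable to $s^{2-q}$. The constraint reads
\begin{equation}
\dot r^2+\Delta\dot\theta^2=\Big[P^2-\Delta\Big(aE\sin\theta-\frac{L_z}{\sin\theta}\Big)^2\Big]+\varepsilon\Delta U .
\end{equation}
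The square bracket is smooth and vanishes at the ring, so it is $O(s)$. The left-hand side is at least $\dot s^2/2$. There are three cases.
\begin{itemize}
\item For $\varepsilon=-1$, the right-hand side is negative near the ring, because $q>2$. The geodesic cannot enter that neighbourhood.
\item For $\varepsilon=0$, we obtain $|ds/d\tau|\leq c\,s^{q-3/2}$.
\item For $\varepsilon=1$, we obtain $|ds/d\tau|\leq c\,s^{q/2-1}$.
\end{itemize}
For $q\geq5/2$ and $q\geq4$, respectively, the last two bounds imply $|d\ln s/d\tau|\leq c$. So $s$ stays away from zero.

For $a=0$ and $\Omega^2=1+L^3/r^3$, the function $K$ is constant and $\Delta U=(r-2r_g)(r^3+L^3)$. Then $\dot r$ is bounded near $r=0$, and $|dr/d\tau|\leq c/U\leq c\,r$ for all $\varepsilon$. The same conclusion follows.

\paragraph{Bounds on the momenta.}
The point $(r,y)$ now stays in a compact set on which $U>0$. Hence the range of $\lambda$ is finite. By Eq.~\eqref{eq:eom}, $|\dot K|\leq c\sqrt K$, so $K$ is bounded. Then the momentum on the sphere, $\mathcal R=\varepsilon U-K$ and $\dot r$ are bounded as well. In particular, $r$ tends to a limit $r_*$.

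If $\Delta(r_*)\neq0$, the geodesic eventually stays in one Boyer--Lindquist block. There $p_r$ and $\dot t$ are bounded, and the claim follows.

\paragraph{Horizons.}
Let $\Delta(r_*)=0$. The component of $\{|r-r_*|<\delta\}$ that contains the end of the geodesic is covered, for small $\delta$, by Kruskal-type coordinates $X,Y$ together with angles $(\theta,\phi_*)$~\cite{BL,ONeill}. These satisfy
\begin{equation}
XY=f(r),\qquad \Big|\frac XY\Big|=e^{2\kappa t},\qquad \phi_*=\phi-\frac{a\,t}{r_*^2+a^2},\qquad
\frac{f'}{f}=\frac{2\kappa(r^2+a^2)}{\Delta}.
\end{equation}
Here $\kappa=\Delta'(r_*)/[2(r_*^2+a^2)]\neq0$, so that $f$ has a simple zero at $r_*$. The quantity $B=Xp_X-Yp_Y$ is a linear combination of $E$ and $L_z$, and is conserved. In these coordinates,
\begin{equation}
\Delta p_r=\kappa(r^2+a^2)(Xp_X+Yp_Y),\qquad
P=-\kappa(r^2+a^2)B+aL_z\,\frac{r^2-r_*^2}{r_*^2+a^2}.
\end{equation}
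Using $(Xp_X+Yp_Y)^2-B^2=4XYp_Xp_Y$, we find
\begin{equation}
\mathcal R=c_1\,p_Xp_Y+c_2\,BL_z+c_3\,L_z^2,\qquad c_1=\frac{4\kappa^2(r^2+a^2)^2f}{\Delta}\neq0 ,
\end{equation}
where the $c_i$ are smooth functions of $XY$. Since $\mathcal R$ is bounded, so is $p_Xp_Y$.

The Hamiltonian depends on $(X,Y,p_X,p_Y)$ only through $XY$, $p_Xp_Y$ and $B$. These three quantities and the sphere variables stay in a compact set. Along the geodesic, Hamilton's equations for $(X,Y,p_X,p_Y)$ are therefore linear with bounded coefficients. By Gr\"onwall's inequality, these four variables stay bounded over the finite range of $\lambda$. This proves the claim, including for geodesics that meet a bifurcation sphere.

\paragraph{Sharpness.}
Let $a\neq0$. Since $\Omega$ is even in $y$, the equator is totally geodesic. An equatorial null geodesic with $L_z\neq aE$ has
\[
\dot r^2=2r_g(aE-L_z)^2\,r+O(r^2).
\]
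It reaches the ring after an affine length comparable to $\int_0r^{3/2-q}\,dr$, which is finite for $q<5/2$. An equatorial spacelike geodesic with $E=L_z=0$ has $\dot r^2=\Delta U$. It reaches the ring after a length comparable to $\int_0r^{1-q/2}\,dr$, which is finite for $q<4$.

\section{Curvature bounds}
\label{app:curv}

\paragraph{Schwarzschild.}
Near a point with $r=r_0\geq r_g$, use Eddington--Finkelstein coordinates divided by $r_0$. In these coordinates, $g/r_0^2$, its inverse and $\ln[\Omega/\Omega(r_0)]$ have all their derivatives bounded, uniformly in $r_0$, $r_g$ and $L$. An invariant of dimension $d$ is therefore at most $c\,(\Omega r_0)^{-d}\leq c\,r_g^{-d}$.

For $r\leq r_g$, the metric has the Kantowski--Sachs form
\[
\tg=-dT^2+b_1^2\,dt^2+b_2^2\,(d\theta^2+\sin^2\theta\,d\phi^2),
\]
with $b_1^2=\Omega^2(2r_g/r-1)$ and $b_2=\Omega r$. Here
\begin{equation}
\partial_T=\pm H\,r\partial_r,\qquad H^2=\frac{2r_g-r}{r^3+L^3}\leq\frac{1}{\sqrt{12}\,\lnp^2}.
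\end{equation}
Every invariant is a polynomial in $\partial_T\ln b_i$, $b_2^{-2}$ and their $T$-derivatives.

Put $x_1=L^3/(r^3+L^3)$ and $x_2=r/(2r_g-r)$, both of which lie in $(0,1]$. Polynomials in $x_1,x_2$ are closed under $r\partial_r$. They include $r\partial_r\ln b_i$, $r\partial_r\ln H$ and $(Hb_2)^{-2}=x_2$. An invariant of dimension $d$ thus equals $H^d$ times a polynomial in $x_1,x_2$ with numerical coefficients. It is bounded by $c\,\lnp^{-d}$, which completes the proof of Theorem~\ref{thm:schw}.

\paragraph{Kerr.}
The invariants are continuous functions of $(r,y)$ for $s>0$. They are bounded as $|r|\to\infty$, since there the metric, its inverse and all their derivatives are bounded in asymptotically Cartesian coordinates. It remains to examine the ring. Use the orthonormal frame
\begin{equation}
\begin{aligned}
e_0&=\frac{(r^2+a^2)\partial_t+a\partial_\phi}{\sqrt{\Sigma\Delta}}, &\qquad e_1&=\sqrt{\frac\Delta\Sigma}\;\partial_r,\\
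e_2&=\sqrt{\frac{a^2-y^2}{\Sigma}}\;\partial_y, &\qquad e_3&=\frac{(a^2-y^2)\partial_t+a\partial_\phi}{\sqrt{\Sigma(a^2-y^2)}}
\end{aligned}
\end{equation}
of $g$. Note that $\partial_t=(\sqrt\Delta\,e_0-\sqrt{a^2-y^2}\,e_3)/s$. The structure functions of this frame are therefore $s^{-2}$ times smooth functions of $(s,\psi)$. On functions of $(s,\psi)$, the frame vectors act as $s^{-2}$ times smooth combinations of $s\partial_s$ and $\partial_\psi$.

For the orthonormal frame $e_a/\Omega$ of $\Omega^2g$, both statements hold with $s^{-2}$ replaced by $s^{q/2-2}$. If $q\geq4$, every frame component of every covariant derivative of the Riemann tensor is thus a non-negative power of $s$ times a smooth function of $(s,\psi)$. All invariants are then bounded.

Conversely, let $\Omega_0(\psi)$ be the limit of $s^{q/2}\Omega$ at $s=0$. Eq.~\eqref{eq:box} gives
\begin{equation}
\widetilde R=-\frac{6a^2}{\Omega_0^3}\left(\partial_\psi^2\Omega_0+\frac{q^2}{4}\,\Omega_0\right)s^{q-4}+O(s^{q-3}).
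\end{equation}
The bracket is positive at a minimum of $\Omega_0$, so $\widetilde R$ is unbounded for $q<4$. This completes the proof of Theorem~\ref{thm:global}. Setting $q=3$ and $\Omega_0=L^{3/2}$ gives Eq.~\eqref{eq:ringR}.

\begin{thebibliography}{99}
\bibitem{BR} A.~Bonanno and M.~Reuter, \emph{Renormalization group improved black hole spacetimes}, Phys. Rev. D \textbf{62}, 043008 (2000), arXiv:hep-th/0002196.
\bibitem{EHreview} A.~Eichhorn and A.~Held, \emph{Black holes in asymptotically safe gravity and beyond}, arXiv:2212.09495.
\bibitem{Ereview} A.~Eichhorn, \emph{Asymptotically safe quantum gravity and its phenomenology -- a review}, arXiv:2606.21522.
\bibitem{Held} A.~Held, \emph{Invariant Renormalization-Group improvement}, arXiv:2105.11458.
\bibitem{Torres} R.~Torres, \emph{Non-singular quantum improved rotating black holes and their maximal extension}, arXiv:1702.03567.
\bibitem{Chen} C.-M.~Chen, Y.~Chen, A.~Ishibashi and N.~Ohta, \emph{Quantum improved regular Kerr black holes}, arXiv:2308.16356.
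\bibitem{EH} A.~Eichhorn and A.~Held, \emph{From a locality-principle for new physics to image features of regular spinning black holes with disks}, JCAP \textbf{05}, 073 (2021), arXiv:2103.13163.
\bibitem{BCR} J.~Borissova and R.~Carballo-Rubio, \emph{Effective geometrodynamics for renormalization-group improved black-hole spacetimes in spherical symmetry}, arXiv:2601.17115.
\bibitem{Carone} C.~D.~Carone, \emph{Improved unimodular black holes with self-consistent renormalization scale identification}, arXiv:2606.05507.
\bibitem{DHS} M.~Del Piano, S.~Hohenegger and F.~Sannino, \emph{Black holes beyond General Relativity: The effective metric description}, arXiv:2611.14353.
\bibitem{NK} J.~V.~Narlikar and A.~K.~Kembhavi, \emph{Space-time singularities and conformal gravity}, Lett. Nuovo Cim. \textbf{19}, 517 (1977).
\bibitem{BMR} C.~Bambi, L.~Modesto and L.~Rachwa\l, \emph{Spacetime completeness of non-singular black holes in conformal gravity}, JCAP \textbf{05}, 003 (2017), arXiv:1611.00865.
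\bibitem{ZMB} Q.~Zhang, L.~Modesto and C.~Bambi, \emph{A general study of regular and singular black hole solutions in Einstein's conformal gravity}, arXiv:1805.00640.
\bibitem{RW} M.~Reuter and H.~Weyer, \emph{Running Newton constant, improved gravitational actions, and galaxy rotation curves}, Phys. Rev. D \textbf{70}, 124028 (2004), arXiv:hep-th/0410117.
\bibitem{Einstein} A.~Einstein, \emph{\"Uber eine naheliegende Erg\"anzung des Fundamentes der allgemeinen Relativit\"atstheorie}, Sitzungsber. Preuss. Akad. Wiss., 261 (1921).
\bibitem{Peng} S.~Peng, J.~Tao, M.~Zhu and Y.-F.~Cai, \emph{A geometric no-go theorem for regular black holes in scalar-tensor theories}, arXiv:2611.06460.
\bibitem{Stephani} H.~Stephani, D.~Kramer, M.~MacCallum, C.~Hoenselaers and E.~Herlt, \emph{Exact Solutions of Einstein's Field Equations}, 2nd ed., Cambridge University Press (2003).
\bibitem{HS} G.~S.~Hall and M.~Sharif, \emph{The determination of the metric by the Weyl and energy-momentum tensors}, arXiv:gr-qc/0403117.
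\bibitem{AT} I.~M.~Anderson and C.~G.~Torre, \emph{Classification of local generalized symmetries for the vacuum Einstein equations}, Commun. Math. Phys. \textbf{176}, 479 (1996).
\bibitem{Gasqui} J.~Gasqui, \emph{Sur la r\'esolubilit\'e locale des \'equations d'Einstein}, Compositio Math. \textbf{47}, 43 (1982).
\bibitem{Kruglikov} B.~Kruglikov, \emph{Involutivity of field equations}, J. Math. Phys. \textbf{51}, 032502 (2010), arXiv:0902.1685, Theorem~1.
\bibitem{Goldschmidt} H.~Goldschmidt, \emph{Integrability criteria for systems of nonlinear partial differential equations}, J. Diff. Geom. \textbf{1}, 269 (1967).
\bibitem{Kinnersley} W.~Kinnersley, \emph{Type D vacuum metrics}, J. Math. Phys. \textbf{10}, 1195 (1969).
\bibitem{RT} I.~Robinson and A.~Trautman, \emph{Conformal geometry of flows in $n$ dimensions}, J. Math. Phys. \textbf{24}, 1425 (1983).
\bibitem{BF} S.~Benenti and M.~Francaviglia, \emph{Remarks on certain separability structures and their applications to general relativity}, Gen. Rel. Grav. \textbf{10}, 79 (1979).
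\bibitem{Platania} A.~Platania, \emph{Dynamical renormalization of black-hole spacetimes}, Eur. Phys. J. C \textbf{79}, 470 (2019), arXiv:1903.10411.
\bibitem{NP} E.~Newman and R.~Penrose, \emph{An approach to gravitational radiation by a method of spin coefficients}, J. Math. Phys. \textbf{3}, 566 (1962).
\bibitem{Carter} B.~Carter, \emph{Global structure of the Kerr family of gravitational fields}, Phys. Rev. \textbf{174}, 1559 (1968).
\bibitem{BL} R.~H.~Boyer and R.~W.~Lindquist, \emph{Maximal analytic extension of the Kerr metric}, J. Math. Phys. \textbf{8}, 265 (1967).
\bibitem{ONeill} B.~O'Neill, \emph{The Geometry of Kerr Black Holes}, A.~K.~Peters (1995), Ch.~3.
\end{thebibliography}

\end{document}
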